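# The left margin of the spectrum of $-h^2\Delta+iV$ without the Morse condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Almog, Grebenkov and Helffer found the asymptotics of $\inf\operatorname{Re}\sigma(-h^2\Delta+iV)$ on a bounded domain when $\nabla V\ne0$ and $V$ satisfies a Morse condition on the boundary. For linear potentials we remove this condition in every dimension and obtain the remainder $O(h^{1-\delta})$. In dimensions two and three, with Dirichlet, Neumann or Robin conditions, we remove it for a class of smooth data that contains all real-analytic data. In the same setting we show that their constant is the exact lower limit for every potential without critical points.

## 1. Introduction

### 1.1 Setting

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain with $C^\infty$ boundary, and put $d=n-1$. Throughout, $V\in C^3(\overline\Omega;\mathbb R)$ and $\nabla V\neq0$ on $\overline\Omega$. We consider $A_h=-h^2\Delta+iV$ with one of the boundary conditions of [AGH], where $\kappa\ge0$ is fixed and $\mathbf n$ is the outward normal:

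- the Dirichlet condition;
- the Robin condition $h^2\partial_{\mathbf n}u=-\kappa h^{4/3}u$, which includes the Neumann condition;
- the transmission condition $h^2\partial_{\mathbf n}u_\pm=\kappa h^{4/3}(u_+-u_-)$ on the smooth boundary of a subdomain $\Omega_-\Subset\Omega$, with a Dirichlet or Neumann condition on $\partial\Omega$.

Let $\Gamma=\partial\Omega$, or $\Gamma=\partial\Omega\cup\partial\Omega_-$ in the last case. Put $f=V|_\Gamma$. Let $j(s)$ be the normal derivative of $V$ at $s\in\Gamma$, taken into $\Omega$ or out of $\Omega_-$. Let
$$\mathcal L_s=-\partial_t^2+ij(s)t$$
act on $\mathbb R_+$, or on $\mathbb R_-\cup\mathbb R_+$, with the boundary condition imposed at $s$ (for $h=1$). Where $j(s)\neq0$, put $\lambda(s)=\min\operatorname{Re}\sigma(\mathcal L_s)$. Define
$$\Lambda=\min_{\nabla f(s)=0}\lambda(s),\qquad \mathcal S=\{s:\nabla f(s)=0,\ \lambda(s)=\Lambda\},\qquad \mathcal S_E=\mathcal S\cap\{f=E\},$$
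$$\epsilon=h^{2/3},\qquad \ell(h)=\epsilon^{-1}\inf\operatorname{Re}\sigma(A_h).$$

### 1.2 Known results

The lower bound $\liminf_{h\to0}\ell(h)\ge\Lambda$ goes back to Almog [A] and Henry [He]. The upper bound requires the existence of eigenvalues, which quasimodes alone do not give. Almog and Henry [AHn] proved it for the Dirichlet problem when $\operatorname{Hess}f$ is definite, with a prescribed sign, on $\mathcal S$. The best general result I know is the following.

**Theorem** (Almog–Grebenkov–Helffer [AGH]). *If $\det\operatorname{Hess}f\ne0$ at every point of $\mathcal S$, then $\ell(h)\to\Lambda$.*

Later work treats special or different situations. Hérau, Krejčiřík and Raymond [HKR] obtain two-term eigenvalue expansions for $V=x_1$ in planar domains whose leftmost point is unique and has positive curvature. Almog and Helffer [AHf] treat a particular degenerate configuration, the planar wire with $V$ constant on the contacts. Arnaiz, Bony and Michel [ABM] treat isolated homogeneous critical points of $V$ inside $\Omega$.

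### 1.3 New results

Call the data **tame** if near each $x\in\mathcal S$ there are $c,C,\theta>0$ with
$$c\,|j(s)-j(x)|\le\lambda(s)-\Lambda+C|\nabla f(s)|^\theta .\tag{T}$$
Condition (T) holds if $|\nabla f(s)|\ge c\operatorname{dist}(s,x)^N$ near each $x\in\mathcal S$, for some $N$. The case $N=1$ is the hypothesis of [AGH].

For Dirichlet and Robin conditions, $\lambda$ is a function of $|j|$ with positive derivative (see §2.1). Then (T) is equivalent to $|j(s)|\ge|j(x)|-C|\nabla f(s)|^\theta$. This holds whenever $\operatorname{dist}(s,\{\nabla f=0\})\le C|\nabla f(s)|^\theta$. In particular it holds for Morse–Bott functions $f$ and, by Łojasiewicz's inequality, for all real-analytic $\Gamma$ and $V$. It also holds, for arbitrary $f$, if the points of $\mathcal S$ are local minima of $|\nabla V|$ on $\Gamma$.

**Theorem 1.**

**(a)** *Let $n$ and the boundary condition be arbitrary. If $|\nabla V|$ is constant on $\Gamma$, then for every $\delta>0$*
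$$\inf\operatorname{Re}\sigma(A_h)=\Lambda h^{2/3}+O(h^{1-\delta}).$$
*In particular this holds for the Bloch–Torrey operator $-h^2\Delta+ix_1$ on every smooth bounded domain.*

**(b)** *Let $n\le3$ and let the boundary condition be arbitrary. If $V\in C^\infty(\overline\Omega)$ and the data are tame, then $\ell(h)\to\Lambda$. In particular, for Dirichlet, Neumann and Robin conditions, this holds for all real-analytic data.*

**(c)** *Let $n\le3$, with a Dirichlet, Neumann or Robin condition. Then, with no further assumption, $\liminf_{h\to0}\ell(h)=\Lambda$.*

The upper bound in (a) follows from a statement that also locates and counts eigenvalues. Its hypothesis covers all minima of finite order.

**Theorem 2.** *Let $n$ and the boundary condition be arbitrary. Let $E\in f(\mathcal S)$ and $N\ge3$. Suppose that near each $x\in\mathcal S_E$*
$$f(s)-E\ge c\,|j(s)-j(x)|^N .\tag{1.1}$$
*Among the eigenvalues with real part $\Lambda$ of the operators $\mathcal L_x$, $x\in\mathcal S_E$, let $z_0$ have the least imaginary part. Let $0<\alpha'<\alpha<1/(N-1)$. Then for small $h$ the disc*
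$$|z-iE-\epsilon z_0|\le\epsilon^{1+\alpha'}$$
*contains at least $c\,\epsilon^{-d(1/2-\alpha)}$ eigenvalues of $A_h$, counted with algebraic multiplicity. In particular $\ell(h)\to\Lambda$.*

Maxima reduce to minima by complex conjugation.

The Morse condition is not removed in all cases. For non-tame data with $n\le3$ I obtain only the lower limit, and not for the transmission problem. For $n\ge4$, general degenerate saddles remain open, although Proposition 9 covers some of them.

**Method.** We do not compute individual eigenvalues. We compute the trace of a high power of the resolvent and show that it is too large for eigenvalues to be absent. The use of traces to produce eigenvalues and resonances is classical; see [CHL, Sj]. The comparison with a modified operator through a determinant follows the approach of [Sj]. Gluing local models follows [He, AGH].

## 2. Preliminaries

Put $m=n+1$. Powers are principal powers. We write $\|\cdot\|_\nu$ for the Schatten (quasi-)norm of the class $S_\nu$; see [Si] for the standard facts on traces and determinants. An operator is *negligible* if its norm is $O(\epsilon^\infty)$.

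### 2.1 The one-dimensional operator

We quote the following from [GHH] and [AGH, §§2–4 and Appendix B].

Let $j(s)\neq0$. Then $\mathcal L_s$ is m-accretive, with compact resolvent and nonempty spectrum. Its eigenvalues are algebraically simple, and its eigenfunctions are decaying Airy functions. For each $\omega$, its resolvent is bounded on $\{\operatorname{Re}z\le\omega,\ |\operatorname{Im}z|\ge C_\omega\}$. For Dirichlet and Robin conditions, the leftmost eigenvalue is unique and nonreal, and its real part has positive derivative with respect to $|j|$.

Changing the sign of $j$ conjugates the spectrum.

**Lemma 3.** *Let $j(x)\ne0$. For $s$ near $x$, the finitely many eigenvalues of $\mathcal L_x$ with real part $\lambda(x)$ continue to eigenvalues $W_k(s)=w_k(j(s))$, with $w_k$ analytic, and $\lambda=\min_k\operatorname{Re}W_k$. Their Riesz projections are $\Pi_k=\langle\cdot,\bar u_k\rangle u_k$, where $|u_k|+|u_k'|\le Ce^{-|t|}$. For some $c>0$,*
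$$\Big\|e^{-\tau\mathcal L_s}\Big(1-\sum_k\Pi_k\Big)\Big\|\le Ce^{-(\lambda(x)+c)\tau}\qquad(\tau\ge0).$$

*Proof.* By dilation, changing $j$ amounts to multiplying the operator by a constant and changing $\kappa$. The latter is an analytic perturbation that is bounded from $H^1$ to its dual. So simple eigenvalues and their projections vary analytically. By (2.1) below and a Neumann series, the resolvent bound on $\{\operatorname{Re}z\le\lambda(x)+c\}$, outside small discs around these eigenvalues, persists for $s$ near $x$. The maximum principle extends it into the discs for the reduced resolvent. The quantitative Gearhart–Prüss theorem gives the last estimate. ∎

### 2.2 Scaling and Schatten bounds

Fix $E\in\mathbb R$. In the variable $y=x/\epsilon$, the operator $\epsilon^{-1}(A_h-iE)$ becomes
$$P=-\Delta+i\,\epsilon^{-1}(V(\epsilon y)-E),$$
with boundary parameter $\kappa$. Thus $\ell(h)=\inf\operatorname{Re}\sigma(P)$. We also use $\tilde P=P+Q$, where $0\le Q\le1$ has Lipschitz constant $L_Q$ in $y$. We take $Q=0$ in all applications except §6.

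Consider an operator $M=-\Delta+Q+iV_0$, with $V_0$ real and Lipschitz, on the rescaled domain, a half-space or the whole space. It is understood weakly on the space $\mathcal V$ of functions that are $H^1$ on each side of the interface and satisfy the Dirichlet condition where it is imposed. It is m-accretive, and $\operatorname{Re}\langle Mu,u\rangle\ge\|\nabla u\|^2$.

Write $\|\cdot\|_*$ for the norm from $\mathcal V'$ to $\mathcal V$. Then $\|(M-z)^{-1}\|_*\le1$ when $\operatorname{Re}z=-1$. Applying the resolvent identity twice gives
$$\|(M-z)^{-1}\|_*\le C\big(1+\|(M-z)^{-1}\|\big)\quad\text{for bounded }\operatorname{Re}z.\tag{2.1}$$

The Kato–Seiler–Simon inequality says $\|a(y)b(D)\|_\nu\le C\|a\|_{L^\nu}\|b\|_{L^\nu}$ for $\nu\ge2$. Our domains have uniformly bounded $H^1$ extension operators. Hence multiplication by a function $\varpi$ satisfies
$$\|\varpi\|_{S_\nu(\mathcal V\to L^2)}\le C_\nu\|\varpi\|_{L^\nu},\qquad \nu\ge m.\tag{2.2}$$
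In particular $\|(\tilde P+1)^{-1}\|_m^m\le C\epsilon^{-n}$. Let $z_i$ be the eigenvalues of $\tilde P$. For $p\ge m$, bounded $z$ and $0<\gamma\le1$, Lidskii's theorem and Weyl's inequality give
$$\operatorname{Tr}(\tilde P-z)^{-p}=\sum_i(z_i-z)^{-p},\qquad \sum_{|z_i-z|\ge\gamma}|z_i-z|^{-p}\le C\epsilon^{-n}\gamma^{-p}.\tag{2.3}$$

The next lemma applies to the operators $M$, to their perturbations $P_a$ in §3, and to their adjoints.

**Lemma 4.** *Let $G$ be a resolvent with $\|G\|_*\le\rho$, where $\rho\ge1$. Let $|\psi|\le1$ be supported in a ball $B(y_0,R')$ with $R'\ge1$. Then $\|G^k\psi\|_{m/k}\le C_k(R'\rho^2)^k$.*

*Proof.* We use the Combes–Thomas argument. Conjugation by $e^\phi$ changes the operator by $O(\|\nabla\phi\|_\infty)$ as a map $\mathcal V\to\mathcal V'$, provided $\|\nabla\phi\|_\infty\le1$. Put $\varpi=\exp(-c_k|y-y_0|/(R'\rho))$ with $c_k$ small. A Neumann series, first with truncated weights, gives $\|\varpi^{-l}G\varpi^l\|_*\le2\rho$ for $l\le k$. Now write
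$$G^k\psi=\prod_{l=1}^k\big(\varpi\cdot\varpi^{-l}G\varpi^l\big)\cdot\varpi^{-k}\psi .$$
By (2.2), each of the $k$ factors has $S_m$ norm at most $C_kR'\rho^2$. Hölder's inequality finishes the proof. ∎

## 3. Localization

### 3.1 Cells and models

Let $R=\epsilon^{-r}$ with $0<r\le1/4$. We always assume $RL_Q\le\epsilon^c$ for some $c>0$.

Take a maximal $\epsilon R$-separated set $\{x_a\}\subset\Gamma$ and its Voronoi partition $\{\omega_a\}$. The *boundary cell* $a$ consists of the points within $10\epsilon R$ of $\Gamma$ that project into $\omega_a$. We use coordinates $y=(y',t)$, where $\epsilon y'$ are geodesic normal coordinates on $\Gamma$ at $x_a$ and $\epsilon t$ is the signed distance to $\Gamma$. The *box* of this cell is $\{|y|<20R\}$. The measure of $\omega_a$ in the variable $y'$ is
$$v_a=\epsilon^{-d}|\omega_a|(1+O(\epsilon R))\asymp R^d .$$

Cut the rest of $\Omega$ into *interior cells* by a grid of cubes of diameter $\epsilon R$. Choose a point $x_a$ in each, put $y=(x-x_a)/\epsilon$, and use the box $\{|y|<5R\}$.

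There are $O(\epsilon^{-n})$ cells, and the boxes have bounded overlap. Let $\psi_a$ be the indicator of cell $a$. We transfer functions between a box and its chart unitarily, multiplying by the square root of the Jacobian.

A *model* for cell $a$ is $M_a=-\Delta+Q(x_a)+iV_a$ on the corresponding half-space or whole space, with the corresponding boundary condition. There are three kinds.

- *Linear:* $V_a=(V(x_a)-E)/\epsilon+\nabla V(x_a)\cdot y$.
- *Flat*, for boundary cells: $V_a=(f(x_a)-E)/\epsilon+j(x_a)t$.
- *Truncated*, for boundary cells with $|f(x_a)-E|>C_0\epsilon R$, where $C_0=1+20\sup|\nabla V|$: here $V_a$ is bounded, agrees with the linear potential on the box, has constant sign, and satisfies $|V_a|\ge R$.

By Taylor's formula, the forms of $\tilde P$ and $M_a$ differ in the box by
$$\sum_{|\mathbf a|,|\mathbf b|\le1}\int e_{\mathbf a\mathbf b}\,\partial^{\mathbf a}u\,\overline{\partial^{\mathbf b}v},\qquad |e_{\mathbf a\mathbf b}|\le C\delta_a .$$
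Here $\delta_a=\epsilon R^2+RL_Q$ for linear and truncated models, and
$$\delta_a=\epsilon R^2+RL_Q+R|\nabla f(x_a)|$$
for flat models. The boundary terms agree exactly.

Extend the coefficients $e_{\mathbf a\mathbf b}$ by zero outside the box. This defines $\mathcal E_a:\mathcal V\to\mathcal V'$ of norm $O(\delta_a)$, and $P_a=M_a+\mathcal E_a$ agrees with $\tilde P$ in the box. Write
$$G_a^0=(M_a-z)^{-1},\qquad G_a=(P_a-z)^{-1}.$$

Put $\nabla^\flat=(\nabla_{y'},1_{|t|\ge R}\partial_t)$ for boundary cells and $\nabla^\flat=\nabla$ for interior cells. A model is **admissible at $z$** if, for some $\rho_a\ge1$ and with uniform constants,
$$\|G_a^0\|_*\le C\rho_a,\qquad\|\nabla^\flat G_a^0\|_{\mathcal V'\to L^2}\le C\rho_a^{1/2},\qquad\rho_a(\delta_a+R^{-2})\le\epsilon^c.\tag{3.1}$$
By (2.1), a linear or truncated model with uniformly bounded resolvent is admissible with $\rho_a=1$.

### 3.2 Gluing

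All cutoffs are fixed smooth functions of $y/R$, supported in the box and equal to $1$ near the cell. For boundary cells they are independent of $t$ when $|t|\le R$. Fix one such cutoff $\chi_a$.

**Lemma 5.** *Let $\operatorname{Re}z$ be bounded, and suppose every cell has a model admissible at $z$. Then for small $\epsilon$ we have $z\notin\sigma(\tilde P)$ and $\|(\tilde P-z)^{-1}\|\le C\max_a\rho_a$. For each fixed integer $p\ge2m$,*
$$\operatorname{Tr}(\tilde P-z)^{-p}=\sum_a\operatorname{Tr}(G_a^p\psi_a)+O(\epsilon^\infty),\tag{3.2}$$
$$\operatorname{Tr}(G_a^p\psi_a)=\operatorname{Tr}\big((G_a\chi_a)^p\psi_a\big)+O(\epsilon^\infty).\tag{3.3}$$
*Formula (3.3) also holds for $G_a^0$.*

*Proof.* Since $G_a=G_a^0(1+\mathcal E_aG_a^0)^{-1}$, the operator $G_a$ also satisfies (3.1). This remains true if $z$ is moved by at most $\epsilon$.

A cutoff $\chi$ has zero normal derivative on $\Gamma$, and the metric has no mixed $(y',t)$ terms. So $\chi$ preserves the domain, and
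$$|[P_a,\chi]u|\le C\big(R^{-1}|\nabla^\flat u|+R^{-2}|u|\big).$$
Hence $\|[P_a,\chi]G_a\|\le C\epsilon^{c/2}$. If $\chi=1$ near the support of another cutoff $\chi'$, then
$$[P_a,\chi]G_a\psi_a=[P_a,\chi]G_a\chi'\psi_a=-[P_a,\chi]G_a\,[P_a,\chi']G_a\psi_a .$$
Iterating with arbitrarily many nested cutoffs shows that $[P_a,\chi_a]G_a\psi_a$ is negligible. So is $(1-\chi_a)G_a\psi_a=-G_a[P_a,\chi_a]G_a\psi_a$.

It follows that
$$(\tilde P-z)\sum_a\chi_aG_a\psi_a=1+O(\epsilon^\infty).$$
Since $\tilde P-z$ is Fredholm of index zero, it is invertible. Bounded overlap gives the norm estimate. Moreover $(\tilde P-z)^{-1}\psi_a-\chi_aG_a\psi_a$ is negligible.

Cauchy's formula on a circle of radius $\epsilon$ now shows that
$$(\tilde P-z)^{-k}\psi_a-\chi_aG_a^k\psi_a\quad\text{and}\quad(1-\chi_a)G_a^k\psi_a$$
are negligible for every $k$. By induction, so is $G_a^k\psi_a-(G_a\chi_a)^k\psi_a$.

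For $k=p\ge2m$, Lemma 4 bounds these differences in $S_{1/2}$ by a power of $1/\epsilon$. The inequality $\|K\|_1\le\|K\|^{1/2}\|K\|_{1/2}^{1/2}$ then gives (3.2) and (3.3). The same argument applies to $G^0_a$. ∎

### 3.3 The model resolvents

On the whole space, the semigroup of $-\Delta+i\xi_0\cdot y$ has norm $e^{-\tau^3|\xi_0|^2/12}$; see [AGH, §4]. Consider a linear or flat boundary model, and put respectively
$$T=-\Delta_{y'}+i\nabla f(x_a)\cdot y'\qquad\text{or}\qquad T=-\Delta_{y'} .$$
Its semigroup is $e^{-\tau T}\otimes e^{-\tau\mathcal L_{x_a}}$ times a scalar of modulus at most $1$.

The following models therefore have uniformly bounded resolvents.

- **(B1)** Interior models, for $\operatorname{Re}z\le\Lambda+1$.
- **(B2)** Linear models with $x_a$ in a fixed compact set $K\subset\Gamma\setminus\mathcal S$, for $\operatorname{Re}z\le\Lambda+c_K$. Near a noncritical point of $f$ use the decay of $e^{-\tau T}$. Near a critical point use $\lambda>\Lambda$ and Lemma 3.
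- **(B3)** Truncated models, for $|z|\le R/2$. This follows from the imaginary part of the form.

For $s$ near $\mathcal S$, put
$$\zeta_k(s)=W_k(s)+Q(s)+i(f(s)-E)/\epsilon .$$
For linear and flat models with $x_a$ near $\mathcal S$, Lemma 3 gives
$$G_a^0=\sum_k(T+\zeta_k(x_a)-z)^{-1}\otimes\Pi_k+B(z).\tag{3.4}$$
The reduced resolvent $B(z)$ is holomorphic for $\operatorname{Re}z<\Lambda+c$, and $\|B(z)\|_*\le C$ there.

**Proposition 6.** *We always have $\liminf\ell(h)\ge\Lambda$. If $\lambda\ge\Lambda-C|\nabla f|^{2/3}$ near $\mathcal S$, then $\ell(h)\ge\Lambda-\epsilon^\alpha$ for each $\alpha\in(0,1/2)$ and small $h$.*

*Proof.* Take $Q=0$, $R=\epsilon^{-1/4}$ and linear models everywhere. Then $\delta_a+R^{-2}=2\epsilon^{1/2}$. Let $0\le\operatorname{Re}z\le\Lambda-\gamma$.

If $\gamma>0$ is fixed, then $\lambda\ge\Lambda-\gamma/2$ near $\mathcal S$. All model resolvents are bounded, by (3.4), (B1) and (B2). Lemma 5 gives the first claim.

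For the second, let $\gamma=\epsilon^\alpha$, take $x_a$ near $\mathcal S$, and put $g=|\nabla f(x_a)|$. Then
$$\|(T+\zeta_k-z)^{-1}\|\le\int_0^\infty e^{-\gamma\tau+Cg^{2/3}\tau-g^2\tau^3/12}\,d\tau\le\frac{C'}{\gamma+g^{2/3}} .$$
Put $\rho_a=1+(\gamma+g^{2/3})^{-1}$. If $(T+\zeta_k-z)u=v$, then $\|u\|_{H^1}\le C\rho_a\|v\|_{H^{-1}}$ by (2.1). The real part of the form gives
$$\|\nabla_{y'}u\|^2\le|\langle v,u\rangle|+Cg^{2/3}\|u\|^2\le C\rho_a\|v\|_{H^{-1}}^2 .$$
Together with (3.4) and the decay of $u_k'$, this proves (3.1). Apply Lemma 5. ∎

## 4. A trace formula

From now on $E\in f(\mathcal S)$, and $j$ is locally constant on $\mathcal S_E$. This holds under (T), under (1.1), and always for Dirichlet and Robin conditions.

Only finitely many operators $\mathcal L_x$ then occur for $x\in\mathcal S_E$. Let $U$ be a small open neighbourhood of $\mathcal S_E$ in $\Gamma$, split into disjoint *pieces*, one for each of these operators. We require that Lemma 3 applies near $\overline U$ and that $|\operatorname{Re}W_k-\Lambda|\le1/2$ there. Sums over $k$ refer to the branches on the relevant piece.

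Call a boundary cell **active** if
$$x_a\in U,\qquad|f(x_a)-E|\le C_0\epsilon R,\qquad Q(x_a)<1 .$$
Use flat models for active cells, truncated models wherever they are defined, and linear models for the remaining cells.

There is $\eta_0\in(0,1/4]$ such that the inactive models, and all the $B(z)$, are uniformly bounded in the above resolvent norms on bounded subsets of $\{\operatorname{Re}z\le\Lambda+\eta_0\}$. Indeed, an inactive linear boundary model either falls under (B2), or has $x_a\in U$ and $Q(x_a)=1$. In the second case $\operatorname{Re}\zeta_k\ge\Lambda+1/2$ in (3.4).

**Proposition 7.** *Fix an integer $p\ge2m$ and a bounded open set $\mathcal O\subset\{\operatorname{Re}z<\Lambda+\eta_0\}$. Put $q=p-d/2$. For active cells put $\rho_a=1+\max_k|\zeta_k(x_a)-z|^{-1}$. Suppose $z\in\mathcal O$ and that all active cells satisfy*
$$|\arg(\zeta_k(x_a)-z)|\le3\pi/4,\qquad\rho_a(\delta_a+R^{-2})\le\epsilon^c.\tag{4.1}$$
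*Then all models are admissible at $z$, and*
$$\operatorname{Tr}(\tilde P-z)^{-p}=\sum_{a\ \mathrm{active}}\Big[c_pv_a\sum_k(\zeta_k(x_a)-z)^{-q}+O\big(\delta_aR^d\rho_a^{q+1}+\delta_aR^n\rho_a^2\big)\Big]+H(z)+O(\epsilon^\infty).$$
*Here $c_p>0$, and $H$ is holomorphic on all of $\mathcal O$ with $|H|\le C_p\epsilon^{-2m}$.*

It will matter that the exponent $2m$ does not depend on $p$.

*Proof.* If $|\arg\zeta|\le3\pi/4$, then $\big||\xi|^2+\zeta\big|\ge c(|\xi|^2+|\zeta|)$. With (3.4) and the Fourier transform, this gives admissibility of the active models. So (3.2) applies.

*Inactive cells.* The function $\operatorname{Tr}(G_a^p\psi_a)$ is holomorphic on $\mathcal O$. By Lemma 4 its modulus is at most $\|G_a\|^{p-m}\|G_a^m\psi_a\|_1\le C_pR^m$. These terms go into $H$.

*Active cells: the model.* We have $\operatorname{Tr}(\Pi_k1_{|t|\le10R})=1+O(e^{-R})$ and
$$(2\pi)^{-d}\int_{\mathbb R^d}(|\xi|^2+\zeta)^{-p}d\xi=c_p\zeta^{-q}.$$
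Hence (3.4) gives
$$\operatorname{Tr}\big((G_a^0)^p\psi_a\big)=c_pv_a\sum_k(\zeta_k(x_a)-z)^{-q}+\operatorname{Tr}(B(z)^p\psi_a)+O(\epsilon^\infty).$$
By the resolvent identity,
$$B(z)^p\psi_a=B(z)^{p-m}\big(1+(z+1)B(z)\big)^m\Big(1-\sum_k\Pi_k\Big)(M_a+1)^{-m}\psi_a .$$
So $\operatorname{Tr}(B(z)^p\psi_a)$ is holomorphic on $\mathcal O$ and is $O(R^m)$. These terms also go into $H$. In total $|H|\le C_p\epsilon^{-n}R^m\le C_p\epsilon^{-2m}$.

*Active cells: the perturbation.* Put $\nu=p-1$. Apply the Kato–Seiler–Simon inequality in $y'$ to the sum in (3.4), and the dual of (2.2) to $B\chi_a$. This gives
$$\|G_a^0\chi_a\|^\nu_{S_\nu(L^2\to\mathcal V)}\le C\big(R^d\rho_a^{\nu-d/2}+R^n\big).$$
The same bound holds for $G_a\chi_a=(1-G_a\mathcal E_a)G_a^0\chi_a$. Also $\|G_a-G_a^0\|\le C\delta_a\rho_a^2$. Telescoping and Hölder's inequality give
$$\|(G_a\chi_a)^p-(G_a^0\chi_a)^p\|_1\le C\delta_a\rho_a^2\big(R^d\rho_a^{q-1}+R^n\big).$$
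By (3.3), this is the stated error. ∎

## 5. Proofs of Theorem 2 and Theorem 1(a)

**Proof of Theorem 2.** Take $Q=0$, $R=\epsilon^{-1/4}$, $\gamma=\epsilon^\alpha$ and
$$z=z_0-i\gamma .$$
Choose $U$ small enough that (1.1) holds near $\overline U$. Since $f-E\ge0$ near $\mathcal S_E$ and $f\in C^2$, we may also assume $|\nabla f|^2\le C(f-E)$ on $U$.

For an active cell put $y_a=(f(x_a)-E)/\epsilon\in[0,C_0R]$. Let $x\in\mathcal S_E$ lie in the same piece as $x_a$. By the choice of $z_0$, we have $W_k(x)-z_0=id_k$ with $d_k\ge0$. By (1.1),
$$|W_k(x_a)-W_k(x)|\le C(\epsilon y_a)^{1/N}\le C(\epsilon\gamma^{1-N})^{1/N}(y_a+\gamma)=o(y_a+\gamma).$$
Hence, uniformly over active cells,
$$\zeta_k(x_a)-z=i(y_a+\gamma+d_k)(1+o(1)).\tag{5.1}$$
Also $\delta_a+R^{-2}\le C(\epsilon^{1/2}+\epsilon^{1/4}y_a^{1/2})$. Therefore
$$\rho_a(\delta_a+R^{-2})\le C\big(\epsilon^{1/8}+\epsilon^{1/2}\gamma^{-1}+\epsilon^{1/4}\gamma^{-1/2}\big)\le\epsilon^c,$$
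because $\alpha<1/2$. So (4.1) holds.

By (5.1), all main terms in Proposition 7 have asymptotically the same argument. Put
$$\Sigma=\sum_{a\ \mathrm{active}}v_a\sum_k|\zeta_k(x_a)-z|^{-q}.$$
The errors sum to $o(\Sigma)+O(\epsilon^{-2m})$. Hence
$$|\operatorname{Tr}(P-z)^{-p}|\ge c\Sigma-C_p\epsilon^{-2m}.$$

Choose $x\in\mathcal S_E$ with $z_0\in\sigma(\mathcal L_x)$. The cells with $\operatorname{dist}(x_a,x)\le c\sqrt{\epsilon\gamma}$ are active and have $y_a\le\gamma$. Since $\epsilon R\ll\sqrt{\epsilon\gamma}$, their measures $v_a$ sum to at least $c(\gamma/\epsilon)^{d/2}$. Thus $\Sigma\ge c\gamma^{-p}(\gamma^2/\epsilon)^{d/2}$.

Fix $p$ with $(\alpha-\alpha')p>2m$. By (2.3), the eigenvalues at distance at least $\epsilon^{\alpha'}/2$ from $z$ contribute $o(\gamma^{-p})$ to the trace. Also $\epsilon^{-2m}=o(\gamma^{-p})$.

By Lemma 5, $\operatorname{dist}(z,\sigma(P))\ge c\gamma$. So each remaining eigenvalue contributes at most $C_p\gamma^{-p}$. There must therefore be at least $c(\gamma^2/\epsilon)^{d/2}$ of them, and they lie within $\epsilon^{\alpha'}$ of $z_0$. The last assertion of the theorem follows from Proposition 6. ∎

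**Proof of Theorem 1(a).** We have $j^2=|\nabla V|^2-|\nabla f|^2$. So $|j(s)-j(x)|\le C|\nabla f(s)|^2$ near each critical point $x$. Proposition 6 gives the lower bound.

The number $\lambda$ depends only on $|j|$ and the boundary condition. So $\mathcal S$ consists of all critical points of $f$ on some union $\Gamma'$ of components of $\Gamma$. Take $E=\min_{\Gamma'}f$. Near each $x\in\mathcal S_E$,
$$|j(s)-j(x)|\le C|\nabla f(s)|^2\le C(f(s)-E).$$
Thus (1.1) holds with $N=3$. Theorem 2 gives $\ell(h)\le\Lambda+\epsilon^{\alpha'}$ for every $\alpha'<1/2$ and small $h$. Since $\epsilon^{3/2}=h$, this is the upper bound. ∎

## 6. A consequence of a spectral gap

For $x\in\mathcal S_E$, let $\beta(x)$ be the supremum of those $\beta\ge0$ for which
$$|\{s\in U':|f(s)-E|\le\vartheta\}|\le C\vartheta^\beta\qquad\text{for all }\vartheta>0\tag{6.1}$$
on some neighbourhood $U'$ of $x$. This function is lower semicontinuous on $\mathcal S_E$. Let $\beta_E$ be its minimum.

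Call $\beta\ge0$ **allowed** if (6.1) holds on a neighbourhood $U'$ of all of $\mathcal S_E$. Then $0$ is allowed and, by compactness, $\beta_E$ is the supremum of the allowed exponents.

If $d=1$, Taylor's formula gives $\beta(x)\le1/2$. If $d=2$ and $\operatorname{Hess}f(x)$ is degenerate, then $|f-E|\le C\vartheta$ on a rectangle with sides $\vartheta^{1/2}$ and $\vartheta^{1/3}$, so $\beta(x)\le5/6$. If $d=2$ and every point of $\mathcal S$ is nondegenerate, then Theorem 1(b) and (c) follow from [AGH]. **So from now on we may assume $\beta_E<1$.**

Set
$$b=\frac{1-\beta_E}{10},\qquad p=2m,\qquad q_0=p-\frac d2,\qquad r=\frac b{3(p+3)},\qquad R=\epsilon^{-r}.$$
Fix an allowed $\beta$, and take $U\Subset U'$ as in §4. Fix an eigenvalue $z_0$ of some $\mathcal L_x$, $x\in\mathcal S_E$, with $\operatorname{Re}z_0=\Lambda$. For $\gamma>0$ and $\operatorname{Re}\mu\ge2\gamma$, define
$$Z_k=W_k-z_0+\frac{i(f-E)}\epsilon,\qquad X=\{s\in U:\lambda(s)\ge\Lambda-\gamma\},$$
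$$I_q(\mu)=\int_X\sum_k(Z_k+\mu)^{-q}\,ds .$$

On $X$ we have $|Z_k+\mu|\ge\operatorname{Re}\mu/2$. Where $|f-E|\ge C\epsilon(1+|\mu|)$, we also have $|Z_k+\mu|\ge|f-E|/(2\epsilon)$. A dyadic decomposition and (6.1) give, uniformly in $\epsilon>0$ and $q\ge2$,
$$|I_q(\mu)|\le C\Big(\frac2{\operatorname{Re}\mu}\Big)^q\epsilon^\beta(1+|\mu|)^\beta .\tag{6.2}$$
A spectral gap improves this by a fixed power of $\epsilon$.

**Proposition 8.** *Fix a sufficiently small $\eta\in(0,\eta_0)$, and let $\epsilon$ be small. Suppose that $\ell(h)\ge\Lambda+2\eta$, that $\epsilon^r\le\gamma\le\eta$, and that*
$$\lambda\ge\Lambda-\gamma\quad\text{on }\{s\in\Gamma:|\nabla f(s)|\le3\epsilon^b\}.\tag{6.3}$$
*Let $|\mu|\le\eta/2$ and $\operatorname{Re}\mu\ge12\gamma+4|\mu|^2$. Then for all integers $l\ge0$,*
$$|I_{q_0+l}(\mu)|\le\epsilon^{-2m}\Big(\frac2\eta\Big)^l+\epsilon^{\beta+b/2}\Big(\frac2{\operatorname{Re}\mu}\Big)^l .\tag{6.4}$$
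*The threshold for $\epsilon$ does not depend on $\gamma$, $\mu$ or $l$.*

*Proof.* Put $z_*=-1+i\operatorname{Im}z_0$ and
$$\mathbb B=\{|z-z_0|<\eta\},\qquad\mathbb D_k=\{|z-z_*|\le\Lambda+1-k\gamma\}.$$
Write $F_1\approx F_2$ if, on $\mathbb B\cap\mathbb D_3$,
$$F_1-F_2=H+O(\epsilon^{\beta+2b/3}),$$
where $H$ is holomorphic on all of $\mathbb B$ and is $O(\epsilon^{d-2m})$ there. We will show that $I_{q_0}(z_0-z)\approx0$.

*Step 1: an absorbing potential.* Put $g=\epsilon^b$. Let $\phi:[0,\infty)\to[0,1]$ be Lipschitz, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. At the point with projection $s\in\Gamma$ and signed distance $\epsilon t$, set
$$Q=\big(1-\phi(|\nabla f(s)|/g)\big)\,\phi\big(g|f(s)-E|/\epsilon\big)\,\phi(g|t|).$$
Then $L_Q\le Cg$. We claim that
$$\big|\{s:|\nabla f|\ge g/2,\ |f-E|\le3\epsilon/g\}\big|\le C\epsilon g^{-3}.\tag{6.5}$$
To see this, cover the set by $O(g^{-d})$ balls of radius $cg$. On each ball, $f$ has derivative at least $cg$ in a fixed direction. So each ball contributes $O(g^{d-1}\epsilon g^{-2})$.

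It follows from (6.5) that $\operatorname{supp}Q$ is covered by $O(\epsilon^{1-d}g^{-4})$ unit balls in the variable $y$.

Active cells have $|\nabla f(x_a)|\le2g$, so $\delta_a\le CgR$. Let $z$ be bounded with $\operatorname{Re}z\le\Lambda-2\gamma$. By (6.3), $\operatorname{Re}(\zeta_k(x_a)-z)\ge\gamma$, so $\rho_a\le2R$. Thus (4.1) holds, and Lemma 5 gives
$$\|(\tilde P-z)^{-1}\|\le CR .\tag{6.6}$$

*Step 2: $\epsilon^d\operatorname{Tr}(\tilde P-z)^{-p}\approx c_pI_{q_0}(z_0-z)$.* Let $Y$ be the union of the active $\omega_a$. By (6.1), $|Y|\le C(\epsilon R)^\beta$. On each active $\omega_a$, the function $\zeta_k$ varies by $O(gR)$. So we may replace the sum in Proposition 7 by an integral. After multiplication by $\epsilon^d$, the total error is
$$O(gR^{p+2}|Y|)=O(\epsilon^{\beta+2b/3}).$$
Hence
$$\epsilon^d\operatorname{Tr}(\tilde P-z)^{-p}\approx c_p\int_Y\sum_k(\zeta_k-z)^{-q_0}ds .$$

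We compare this integral with $I_{q_0}(z_0-z)=\int_X\sum_k(\zeta_k-Q-z)^{-q_0}ds$ in three regions.

1. Where $|f-E|\ge\epsilon R$, both integrands are bounded and holomorphic on $\mathbb B$.
2. Where $|f-E|<\epsilon R$ and $|\nabla f|\ge g$, both integrands are $O(R^p)$, because $\lambda\ge\Lambda-\gamma$ on $X\cup Y$. By (6.5), this region contributes $O(\epsilon^{1-3b}R^p)=O(\epsilon^{\beta+b})$.
3. Where $|f-E|<\epsilon R$ and $|\nabla f|<g$, we have $Q=0$. Here $X$ and $Y$ both coincide with $U$, except within distance $\epsilon R$ of $\partial U$. The exceptional points are $o(1)$-close to critical points of level $E$ on $\partial U$. Those form a compact set disjoint from $\mathcal S$. So $\lambda\ge\Lambda+2\eta$ at the exceptional points if $\eta$ is small, and both integrands are again bounded and holomorphic on $\mathbb B$.

This proves Step 2.

*Step 3: $\epsilon^d\operatorname{Tr}(\tilde P-z)^{-p}\approx0$.* Let $G=(P-z_*)^{-1}$ and $\tilde G=(\tilde P-z_*)^{-1}$. Then
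$$G^p-\tilde G^p=\sum_{k=1}^pG^kQ\tilde G^{p+1-k}.$$
In each term, one of the two exponents is at least $m$. Split $Q$ into pieces supported in unit balls and apply Lemma 4 with $R'=\rho=1$. This gives
$$\|G^p-\tilde G^p\|_1\le C\epsilon^{1-d}g^{-4}.$$

Define the entire functions
$$F(z)=\det\big(1-(z-z_*)^pG^p\big),\qquad\tilde F(z)=\det\big(1-(z-z_*)^p\tilde G^p\big).$$
For $\omega^p=1$, put $z_\omega=z_*+\omega(z-z_*)$. By partial fractions,
$$\big(1-(z-z_*)^p\tilde G^p\big)^{-1}=\frac1p\sum_\omega\Big(1+(z_\omega-z_*)(\tilde P-z_\omega)^{-1}\Big).$$
By (6.6), this is $O(R)$ on $\mathbb D_2$. Using $|\det(1+K)|\le e^{\|K\|_1}$, we get
$$\log|F/\tilde F|\le CR\,\epsilon^{1-d}g^{-4}\quad\text{on }\mathbb D_2 .$$

The function $\tilde F$ has no zeros in $\mathbb D_2$. By the gap hypothesis, neither does $F$. So $\log(F/\tilde F)$ is holomorphic there and vanishes at $z_*$. The Borel–Carathéodory inequality gives, on $\mathbb D_3$,
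$$\epsilon^d\,|\partial_z^p\log(F/\tilde F)|\le CR^{p+2}\epsilon^{1-4b}\le C\epsilon^{\beta+b}.$$
On the other hand, the product formula for the determinant gives
$$\partial_z^p\log(F/\tilde F)=(p-1)!\sum_\omega\Big(\operatorname{Tr}(\tilde P-z_\omega)^{-p}-\operatorname{Tr}(P-z_\omega)^{-p}\Big).$$

Let $z\in\mathbb B$. If $\omega\ne1$ and $\eta$ is small, then $\operatorname{Re}z_\omega\le\Lambda-3\eta$. So $z_\omega$ is at distance at least $\eta$ from both spectra. Also $z_1=z$ is at distance at least $\eta$ from $\sigma(P)$. By (2.3), every term except $\operatorname{Tr}(\tilde P-z)^{-p}$ is holomorphic on $\mathbb B$ and is $O(\epsilon^{-n})$. This proves Step 3.

*Step 4: differentiation.* Steps 2 and 3 give $I_{q_0}(z_0-z)\approx0$. Since $|\Lambda+1-\mu|\le\Lambda+1-\operatorname{Re}\mu+|\mu|^2$, the disc with centre $z_0-\mu$ and radius $\operatorname{Re}\mu/2$ lies in $\mathbb B\cap\mathbb D_3$. Apply Cauchy's estimate to the remainder on this disc, and to $H$ on the concentric disc of radius $\eta/2$. Finally,
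$$\partial_z^l\big[I_{q_0}(z_0-z)\big]=q_0(q_0+1)\cdots(q_0+l-1)\,I_{q_0+l}(z_0-z),$$
and the product is at least $l!$. This gives (6.4). ∎

## 7. Proof of Theorem 1(c)

By the reduction at the start of §6, it suffices to prove the following, which holds in every dimension.

**Proposition 9.** *For Dirichlet and Robin conditions, if $\beta_E<1$ for some $E\in f(\mathcal S)$, then $\liminf\ell(h)=\Lambda$.*

*Proof.* In view of Proposition 6, suppose that $\ell(h)\ge\Lambda+2\eta$ for all small $h$. We show that whenever $\beta$ is allowed, so is $\beta+b/4$. This contradicts $\beta_E<1$. We may shrink $U$, and then $\eta$.

There is one branch $W$, and $|j|$ equals a constant $j_0$ on $\mathcal S$. So $U$ has at most two pieces, according to the sign of $j$. Fix one piece $U_0$, and let $z_0$ be the value of $W$ on $U_0\cap\mathcal S_E$. On the other piece, $W$ is close to $\bar z_0\ne z_0$. On $U_0$,
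$$W-z_0=w(\tau),\qquad\tau=|j|-j_0,$$
where $w$ is holomorphic near $0$, $w(0)=0$ and $\operatorname{Re}w'(0)>0$.

Let $\varrho>0$ be small, to be fixed at the end. Put $\mu=-w(-\varrho)$ and $\gamma=\operatorname{Re}\mu/24$. Then $\operatorname{Re}\mu\asymp|\mu|\asymp\varrho$, and $\tau+\varrho>0$ on $X\cap U_0$. By continuity, (6.3) holds for small $\epsilon$.

Below, $\vartheta>0$ is small. The constants $K\ge2$ do not depend on $\varrho$, $l$ or $\vartheta$. The constants $C_\varrho$ may depend on $\varrho$.

*Step 1: averaging over $h$.* For $\operatorname{Re}A,\operatorname{Re}B>0$ and $q>1$, we have $(q-1)\int_0^\infty(A+tB)^{-q}dt=A^{1-q}/B$. With $q=q_0+l$, this gives
$$J_l:=\int_X\frac{(W-z_0+\mu)^{1-q}}{\vartheta+i(f-E)}\,ds=(q-1)\int_0^\infty I_q(\mu+\vartheta t)\big|_{\epsilon=1/t}\,dt .$$
We split the last integral into three ranges.

- On $t\le\vartheta^{-1/2}$, (6.2) gives $C_\varrho(K/\varrho)^l\vartheta^{(\beta-1)/2}$.
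- On $\vartheta^{-1/2}\le t\le\eta/(4\vartheta)$, Proposition 8 applies. It gives $CK^l\vartheta^{-2m-1}+C(K/\varrho)^l\vartheta^{\beta-1+b/2}$.
- On $t\ge\eta/(4\vartheta)$, (6.2) gives $CK^l\vartheta^{-1}$.

Since $1-\beta\ge b$, we obtain
$$|J_l|\le C_\varrho K^l\big(\varrho^{-l}\vartheta^{\beta-1+b/2}+\vartheta^{-2m-1}\big).\tag{7.1}$$

*Step 2: making the numerator positive.* Put $v=W-z_0+\mu$. On $U_0$ we have $\tau+\varrho=v\,\Phi(v)$, where
$$\Phi(v)=\frac{w^{-1}(v-\mu)+\varrho}{v}.$$
This function is holomorphic and close to $1/w'(0)$ on a disc $|v|\le v_0$ that does not depend on $\varrho$. We may assume $|v|\le v_0/2$ on $U_0$.

Expand $\Phi^{1-q}=\sum_kb_kv^k$. Cauchy's estimate gives $|b_k|\le K^qv_0^{-k}$. On $X\cap U_0$ we have $|v|\ge c\varrho$, so
$$(\tau+\varrho)^{1-q}=\sum_{k=0}^lb_k\,v^{1-q_0-(l-k)}+O(C_\varrho K^l).$$
On the other piece, $|v|$ is bounded below independently of $\varrho$. There the finite sum is itself $O(K^l)$. Applying (7.1) to $\sum_{k\le l}b_kJ_{l-k}$, we get
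$$\Big|\int_{X\cap U_0}\frac{(\tau+\varrho)^{1-q}}{\vartheta+i(f-E)}\,ds\Big|\le C_\varrho K^l\big(\varrho^{-l}\vartheta^{\beta-1+b/2}+\vartheta^{-2m-1}\big).$$

*Step 3: conclusion.* The last integrand has positive real part. The set
$$U_1=\{s\in U_0:\lambda>\Lambda-\gamma,\ \tau<\varrho\}$$
is a neighbourhood of $\mathcal S_E\cap U_0$. On $U_1\cap\{|f-E|\le\vartheta\}$, the real part is at least $(2\varrho)^{-l}/(2\vartheta)$. Hence
$$|\{s\in U_1:|f-E|\le\vartheta\}|\le C_\varrho K^l\big(\vartheta^{\beta+b/2}+\varrho^l\vartheta^{-2m}\big).$$
Choose
$$l=\Big\lceil\frac{b\log(1/\vartheta)}{4\log K}\Big\rceil,\qquad\varrho\le K^{-4(2m+1)/b}.$$
Then $K^l\le K\vartheta^{-b/4}$ and $\varrho^l\le\vartheta^{2m+1}$. So the measure is $O(\vartheta^{\beta+b/4})$. Doing this for each piece shows that $\beta+b/4$ is allowed. ∎

## 8. Proof of Theorem 1(b)

Now $d\le2$, the data are smooth and tame, and $\beta_E<1$. A function is *flat* at a point if its Taylor series there vanishes.

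### 8.1 Classification of the critical points

We need one more published result. Let $\varphi$ be smooth and not flat at $0\in\mathbb R^2$, with $\varphi(0)=0$ and $\nabla\varphi(0)=0$. Its Newton polyhedron is the convex hull of the quadrants $\mathbf a+\mathbb R_+^2$, where $s^{\mathbf a}$ ranges over the monomials of its Taylor series. Its Newton distance is the number $D$ for which $(D,D)$ lies on the boundary of this polyhedron.

> **Theorem** ([IM], [IKM, §1], extending Varchenko's analytic result). *There are smooth coordinates in which* $1/D=\sup\{\beta:|\varphi|^{-\beta}\text{ is integrable near }0\}$.

For $\varphi=f-E$, this supremum equals $\beta(x)$, by Chebyshev's inequality and a dyadic decomposition.

We use coordinates centred at $x\in\mathcal S_E$ and write $w_k'=w_k'(j(x))$. Suppose $\nabla f$ is flat at $x$ along a smooth curve through $x$. Since $\lambda\le\operatorname{Re}W_k$, condition (T) gives, along this curve and for every $k$,
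$$(\operatorname{Re}w_k')\,(j-j(x))\ge c\,|j-j(x)|-O(|s|^\infty).\tag{8.1}$$
So the first derivative of $j$ along the curve vanishes at $x$. If the second derivative is nonzero, its product with $\operatorname{Re}w_k'$ is positive.

**Lemma 10.** *If $x\in\mathcal S_E$ and $\beta(x)<1$, then one of the following holds.*

**(I)** *There is $\sigma\in(0,1)$ with this property. For all sufficiently small $\alpha>0$, for $\gamma\asymp\epsilon^\alpha$ and for small $\epsilon$, the set $\{|f-E|\le\epsilon\gamma,\ |j-j(x)|\le\gamma\}$ has measure at least $c\,\epsilon^{\beta(x)}\gamma^\sigma$ in any fixed neighbourhood of $x$.*

**(II)** *$d=2$, $\beta(x)=0$, $f-E$ is flat at $x$, and $j-j(x)=\mathcal Q(s)+O(|s|^3)$. Here $\mathcal Q$ is a quadratic form, and $(\operatorname{Re}w_k')\mathcal Q$ is positive definite for all $k$.*

**(III)** *$d=2$, $\beta(x)=1/2$, and in suitable coordinates*
$$f-E=\pm s_2^2+f_0(s_1),\qquad j-j(x)=\varkappa s_1^2+O(|s_1|^3+|s_2|).$$
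*Here $f_0$ is flat at $0$, and $\varkappa\operatorname{Re}w_k'>0$ for all $k$.*

*Proof.* To verify (I), we give an interval or rectangle, centred at $x$, that lies in the set. We state its side lengths up to small constants. Flat terms are $O(\epsilon^\infty)$ on all these rectangles.

*Suppose $f-E$ is flat.* Then $\beta(x)=0$, and $\nabla j(x)=0$ by (8.1). If $d=1$, use length $\gamma^{1/2}$. If $d=2$ and $\operatorname{Hess}j(x)$ is degenerate, use sides $\gamma^{1/2}$ and $\gamma^{1/3}$. Otherwise (8.1) gives (II).

*Suppose $f-E$ is not flat.* If $d=1$ and it vanishes to order $k\ge2$, then $\beta(x)=1/k$, and we use length $(\epsilon\gamma)^{1/k}$.

Let $d=2$, and take the coordinates of the quoted theorem. Then $D=1/\beta(x)>1$. Choose a supporting line $\kappa_1a_1+\kappa_2a_2=1$ of the polyhedron at $(D,D)$. Then $\kappa_i\ge0$ and $\kappa_1+\kappa_2=1/D$.

If both $\kappa_i$ are positive, Taylor's formula gives $|f-E|\le C(|s_1|^{1/\kappa_1}+|s_2|^{1/\kappa_2})$. The sides $(\epsilon\gamma)^{\kappa_i}$ give (I), with $\sigma=1/D$.

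Otherwise, say $\kappa_1=0$. Then $D\ge2$ is an integer, and
$$f-E=s_2^D\tilde f(s)+\sum_{k<D}s_2^kf_k(s_1),$$
with $\tilde f$ smooth and all $f_k$ flat. So $\nabla f$ is flat along $s_2=0$, and $\partial_1j(0)=0$ by (8.1). Alternative (I) holds in each of the following cases.

| Case | Side in $s_1$ | Side in $s_2$ | $\sigma$ |
|---|---|---|---|
| $D\ge3$ | $\gamma^{1/2}$ | $(\epsilon\gamma)^{1/D}$ | $1/2+1/D$ |
| $D=2$, $\tilde f(0)=0$ | $\gamma^{1/2}$ | $\epsilon^{1/2}\gamma^{1/4}$ | $3/4$ |
| $D=2$, $\partial_1^2j(0)=0$ | $\gamma^{1/3}$ | $(\epsilon\gamma)^{1/2}$ | $5/6$ |

In the remaining case, the curve $\partial_2f=0$ has infinite-order contact with the $s_1$-axis. The Morse lemma with parameters and (8.1) then give (III). ∎

### 8.2 End of the proof

In view of Proposition 6, suppose that $\ell(h)\ge\Lambda+2\eta$ along a sequence $h\to0$. We work along this sequence.

By (T) and compactness, $\lambda\ge\Lambda-C|\nabla f|^\theta$ near the critical set of $f$, for some $\theta>0$. Put $\gamma=\epsilon^\alpha$ with $0<\alpha<\min(r,b\theta)$. Then (6.3) holds. Put $\mu=24\gamma$ and $q=q_0+l$.

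In each case below we choose, in this order, $\alpha$, an allowed $\beta$, a small $U$, a smaller $\eta$ if necessary, and a large fixed $l$.

**Case 1: some $x$ with $\beta(x)=\beta_E$ satisfies (I).**

Take $z_0=W_1(x)$, and take $\alpha$ small enough for (I). Choose an allowed $\beta>\beta_E-\alpha(1-\sigma)/2$.

Every term $(Z_k+\mu)^{-1}$ has positive real part on $X$. The set in (I), with $\gamma$ replaced by a small multiple of itself, lies in $X\cap\{|Z_1|\le\gamma\}$. Therefore
$$\operatorname{Re}I_1(\mu)\ge c\,\epsilon^{\beta_E}\gamma^{\sigma-1}.\tag{8.2}$$
On the other hand,
$$I_1(\mu)=(q-1)\int_0^\infty t^{q-2}I_q(\mu+t)\,dt .$$
Put $\gamma_1=\gamma^{(1-\sigma)/2}$. Use (6.4) for $t\le\gamma_1$ and (6.2) for $t\ge\gamma_1$. This gives
$$|I_1(\mu)|\le C_l\big(\epsilon^{-2m}\gamma_1^{q-1}+\epsilon^{\beta+b/2}+\epsilon^\beta\gamma_1^{-1}\big).$$
For large $l$ the right side is $O(\epsilon^\beta\gamma^{(\sigma-1)/2})$. By the choice of $\beta$, this contradicts (8.2).

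**Case 2: every $x$ with $\beta(x)=\beta_E$ satisfies (II) or (III).**

Such points are isolated in $\mathcal S$, because $\lambda>\Lambda$ at all other nearby critical points. They form a closed set, so there are finitely many. The rest of $\mathcal S_E$ is compact, and (6.1) holds near it with some exponent $\beta'>\beta_E$.

Take $\alpha<\beta'-\beta_E$ and an allowed $\beta>\beta_E-b/2$. Let $z_0=W_1(x)$ for one of the finitely many points. For large $l$, (6.4) gives
$$I_q(\mu)=o(\epsilon^{\beta_E}\mu^{1-q}).\tag{8.3}$$

We now compute $I_q(\mu)$ directly. The neighbourhood of the rest of $\mathcal S_E$ contributes $O(\epsilon^{\beta'}\mu^{-q})$, by the proof of (6.2). The terms with $|Z_k|\ge\mu^{1/2}$ contribute $O(\mu^{-q/2})$. For large $l$, both are $o(\epsilon^{\beta_E}\mu^{1-q})$.

It remains to treat a branch $k$ near one of the finitely many points $x$, on the set $|Z_k|\le\mu^{1/2}$. On this set $|f-E|\le C\epsilon$. Write $W_k(x)-z_0=id_k$, with $d_k$ real.

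In case (II), $\operatorname{Re}Z_k\ge c|s|^2$. So $|s|\le C\mu^{1/4}$, and flat terms are $O(\epsilon^\infty)$. Thus
$$Z_k=id_k+w_k'\mathcal Q(s)(1+o(1))+o(\mu).$$

In case (III), $|s_2|\le C\epsilon^{1/2}+O(|s_1|^\infty)$. Hence $\operatorname{Re}Z_k\ge cs_1^2-C\epsilon^{1/2}$. It follows that $|s_1|\le C\mu^{1/4}$, and then that $|s_2|\le C\epsilon^{1/2}=o(\mu)$. Thus
$$Z_k=id_k+w_k'\varkappa s_1^2(1+o(1))\pm is_2^2/\epsilon+o(\mu).$$

Suppose $d_k\ne0$. In case (II) the set is empty. In case (III), the substitution $v=d_k\pm s_2^2/\epsilon$ shows that the contribution is $O(\epsilon^{1/2}\mu^{3/2-q})$, which is again $o(\epsilon^{\beta_E}\mu^{1-q})$.

Suppose $d_k=0$. In case (II), diagonalize $\mathcal Q$ and put $s=\mu^{1/2}u$. In case (III), put $s=(\mu^{1/2}u_1,(\epsilon\mu)^{1/2}u_2)$. For small $\epsilon$, any bounded set of values of $u$ corresponds to points of $X$. The rescaled integrand is $O((1+|u|^2)^{-q})$. By dominated convergence, the contribution divided by $\epsilon^{\beta_E}\mu^{1-q}$ tends to a positive multiple of
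$$\int_{\mathbb R^2}\frac{du}{(1+A_1u_1^2+A_2u_2^2)^q}=\frac{\pi}{(q-1)\sqrt{A_1}\sqrt{A_2}} .$$
Here $\operatorname{Re}A_1>0$, $\operatorname{Re}A_2\ge0$ and $A_2\ne0$. So $|\arg(\sqrt{A_1}\sqrt{A_2})|<\pi/2$, and the limit has positive real part.

By the choice of $z_0$, at least one term has $d_k=0$. Hence $\operatorname{Re}I_q(\mu)\ge c\,\epsilon^{\beta_E}\mu^{1-q}$, which contradicts (8.3). This completes the proof of Theorem 1. ∎
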